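\documentclass{amsproc}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\newcommand{\rz}{\mathbb{R}}
\newcommand{\tz}{\mathbb{T}}

\begin{document}

\title[Sharp bounds for Schr\"odinger operators on closed curves]
{A comparison principle and sharp eigenvalue bounds for Schr\"odinger
operators on closed curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a closed curve of length $2\pi$ the operator $-d^2/ds^2+\kappa^2$ is
bounded below by $1$. This was conjectured by Benguria and Loss and recently
proved by Suragan. We strengthen it to a sharp comparison principle: when an
arbitrary potential is added, the lowest eigenvalue is at least that of the
Dirichlet problem, with the rearranged potential, on an interval of length
$\pi$. This gives the sharp Sobolev constants on closed curves for all
exponents, and the sharp bound on the sum of two eigenvalues on a circle for
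all $\gamma>1/2$. We also find the infimum of every eigenvalue of
$-d^2/ds^2+g\kappa^2$ for every $g>0$, and show that the circle maximizes the
second eigenvalue for every $g<0$.
\end{abstract}

\maketitle

\section{Introduction}

The one dimensional Lieb--Thirring inequalities \cite{LiTh76} control the
negative eigenvalues $e_1\le e_2\le\dots$ of $-d^2/dx^2-V$ on $L^2(\rz)$ by
\begin{equation}
\sum_{j\ge1}|e_j|^\gamma\le L_{\gamma,1}\int_{\rz}V_+^{\gamma+1/2}\,dx .
\label{eq:1.1}
\end{equation}
If only $e_1$ is kept, the best constant for $\gamma>1/2$ is Keller's
\cite{Ke61,LiTh76},
\begin{equation}
L^1_{\gamma,1}=\frac1{\sqrt\pi}\,\frac{\Gamma(\gamma+1)}{\Gamma(\gamma+1/2)}\,
\frac{(\gamma-1/2)^{\gamma-1/2}}{(\gamma+1/2)^{\gamma+1/2}} .
\label{eq:1.2}
\end{equation}
The conjecture that $L_{\gamma,1}=L^1_{\gamma,1}$ for $1/2<\gamma<3/2$ was
settled this year, by Read and Schulz \cite{ReSc26} for $\gamma=1$ and in
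\cite{Op26} for the whole interval.

Benguria and Loss \cite{BeLo04} found that the case of two eigenvalues and
$\gamma=1$ leads to a problem about curves, which the results on the line do
not cover. Throughout, $C$ is a closed curve of class $W^{2,2}$ and length
$2\pi$ in $\rz^d$, $d\ge2$. Its arclength is $s\in\tz=\rz/2\pi\mathbb Z$, its
curvature is $\kappa$, and a dot denotes differentiation. We write
$\lambda_1(g,C)\le\lambda_2(g,C)\le\dots$ for the eigenvalues of
\begin{equation}
H_g(C)=-\frac{d^2}{ds^2}+g\kappa^2\qquad\mbox{on }L^2(\tz),
\label{eq:1.3}
\end{equation}
and $H(C)=H_1(C)$. In \cite{BeLo04} it is shown that $H(C)\ge1/2$, and it is
conjectured that $H(C)\ge1$. The value $1$ is attained by the curves with unit
tangent $Y/|Y|$, where $Y=A\cos s+B\sin s$ and $A,B$ are linearly independent.
We call them Benguria--Loss ovals. Burchard and Thomas \cite{BuTh05} proved
that they are local minimizers, and Denzler \cite{De15} proved that a global
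minimizer exists and is planar and convex. The lower bound was raised to
$0.60$ and $0.81$ by Linde \cite{Li06,Li25} and to $0.96$ by Suragan
\cite{Su26a}. Finally Suragan \cite[Theorem 1.1]{Su26b} proved that, for every
$C$,
\begin{equation}
\int_{\tz}\left(\dot f^2+\kappa^2f^2\right)ds\ge\int_{\tz}f^2\,ds,
\qquad f\in H^1(\tz),
\label{eq:1.4}
\end{equation}
and that $\lambda_1(1,C)=1$ only for the Benguria--Loss ovals.

The number $1$ is also the first Dirichlet eigenvalue of $I=(-\pi/2,\pi/2)$.
Our main result is that the comparison with this interval survives the
addition of any potential. For real $W\in L^1(\tz)$, let $W^*$ be the even
function on $(-\pi,\pi)$ which is nonincreasing on $(0,\pi)$ and has the same
distribution as $W$ (no absolute value is taken). We prove
\begin{equation}
\inf\operatorname{spec}\left(H(C)-W\right)\ \ge\ \mu(W)\equiv
\inf_{\psi\in H^1_0(I),\ \|\psi\|_2=1}
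\int_I\left(\dot\psi^2-W^*\psi^2\right)ds ,
\label{eq:1.5}
\end{equation}
and that this is best possible for every $W^*$. The case $W=0$ is
(\ref{eq:1.4}). We use that case as an input and do not reprove it. From the
comparison we obtain the sharp version of (\ref{eq:1.4}) with any $L^q$ norm
on the right. This extends the connection of \cite{BeLo04} from $\gamma=1$ to
all $\gamma>1/2$.

We also pass from the lowest eigenvalue to the whole spectrum. For every $g>0$
we prove
\begin{equation}
\inf_C\lambda_n(g,C)=
\begin{cases}
\min\{g,1\}, & n=1,\\
k^2, & n=2k,\ k\ge1,\\
\min\{k^2+g,\ (k+\frac12)^2\}, & n=2k+1,\ k\ge1 .
\end{cases}
\label{eq:1.6}
\end{equation}
The first line follows from (\ref{eq:1.4}) and the second is elementary. The
new part is the third. For $g=1$ the optimal bounds are
$1,1,2,4,5,9,10,\dots$.

In Section 2 we construct the symmetrization on which (\ref{eq:1.5}) rests.
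Section 3 contains the proof of (\ref{eq:1.5}) and its consequences, and
Section 4 that of (\ref{eq:1.6}). The Appendix treats $g<0$.

\section{Symmetrizing in the presence of a potential}

Curves play no role in this section. Consider a potential $U\in L^1(\tz)$ such
that
\begin{equation}
U\ge0\qquad\mbox{and}\qquad
Q(f)\equiv\int_{\tz}\left(\dot f^2+Uf^2\right)ds\ge\int_{\tz}f^2\,ds
\quad\mbox{for all }f\in H^1(\tz).
\label{eq:2.1}
\end{equation}
We show that every function on $\tz$ can be replaced by a more concentrated
function on $I$ with no more energy.

\begin{theorem}\label{thm:1}
Assume (\ref{eq:2.1}). For every real $f\in H^1(\tz)$ there is an even,
nonnegative $\psi\in H^1_0(I)$ such that
\begin{equation}
\int_I\psi^2\,ds=\int_{\tz}f^2\,ds,\qquad \int_I\dot\psi^2\,ds\le Q(f),
\label{eq:2.2}
\end{equation}
and, simultaneously for all real $W\in L^1(\tz)$,
\begin{equation}
\int_{\tz}Wf^2\,ds\le\int_IW^*\psi^2\,ds .
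\label{eq:2.3}
\end{equation}
If $f$ has no zero and $W$ is not constant, (\ref{eq:2.3}) is strict.
\end{theorem}

We need two classical facts about rearrangements on the circle (see, e.g.,
\cite{Ba19}). They are the Hardy--Littlewood inequality
$\int Wv\le\int W^*v^*$ and the P\'olya--Szeg\H o inequality
$\|(v^*)^{\textstyle\cdot}\|_2\le\|\dot v\|_2$, for real $v\in H^1(\tz)$.
The idea of testing with functions of $f$ goes back at least to Kohler-Jobin
\cite{Ko78}, and the single crossing argument at the end is in the spirit of
Chiti \cite{Ch82}.

Replacing $f$ by $|f|$, we may assume $f\ge0$. Let $r$ be the restriction of
$f^*$ to $[0,\pi]$, so that $r\in H^1(0,\pi)$ and $\dot r\le0$. We shall split
$r=G+\chi$, apply (\ref{eq:2.1}) to the part $G$, and then exchange $G$ for a
multiple of the cosine.

To define $G$, consider for $a\ge0$ the initial value problem
\begin{equation}
\dot P=G,\qquad \dot G=-\min\{|\dot r|,P\},\qquad P(0)=0,\quad G(0)=a,
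\label{eq:2.4}
\end{equation}
on $[0,\pi/2]$. The right side is measurable in the independent variable,
vanishes at $P=G=0$, and is $1$--Lipschitz in $(P,G)$. Hence there is a unique
absolutely continuous solution, and it depends continuously on $a$. Put
$$
e=\dot G+P=(P-|\dot r|)_+\ge0 .
$$
Then $\ddot P+P=e$, so that
$$
P(t)=a\sin t+\int_0^t\sin(t-\tau)\,e(\tau)\,d\tau,
$$
and, for $t<\pi/2$,
\begin{equation}
\frac{G(t)}{\cos t}=a+\int_0^t\left(\cos\tau+\tan t\,\sin\tau\right)
e(\tau)\,d\tau .
\label{eq:2.5}
\end{equation}
Thus $P\ge0$, $G\ge0$, and $G/\cos$ is nondecreasing. Since $P\ge0$,
(\ref{eq:2.4}) gives $\dot r\le\dot G\le0$.

For $a=0$ we have $G\equiv0$, and for $a=r(0)$ we have $G\ge r$. We can
therefore fix $a$ so that $G(\pi/2)=r(\pi/2)$. Set $G=r$ on $[\pi/2,\pi]$, and
$\chi=r-G$. Both $G$ and $\chi$ are nonnegative and nonincreasing on
$[0,\pi]$, and $\chi$ vanishes on $[\pi/2,\pi]$. On $(0,\pi/2)$ we have
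$\dot\chi=-(|\dot r|-P)_+$, and so $\dot\chi\,e=0$. Integrating by parts with
$P(0)=\chi(\pi/2)=0$, we find that the two pieces are orthogonal in the
following sense:
\begin{equation}
\int_0^{\pi/2}\left(\dot\chi\dot G-\chi G\right)dt
=\int_0^{\pi/2}\dot\chi\left(\dot G+P\right)dt=0 .
\label{eq:2.6}
\end{equation}

Next we estimate the energy. For $t<t'$ we have
$0\le G(t)-G(t')\le r(t)-r(t')$. Hence $G=\Phi(r)$, where $\Phi$ is a
Lipschitz function on the range of $f$ with $0\le\Phi'\le1$ and
$0\le\Phi(y)\le y$. Using first $U\ge0$ and then (\ref{eq:2.1}) for the
function $\Phi(f)$, we get
$$
Q(f)\ge\int_{\tz}\left(\dot f^2+U\,\Phi(f)^2\right)ds
\ge\int_{\tz}\left(1-\Phi'(f)^2\right)\dot f^2\,ds+\int_{\tz}\Phi(f)^2\,ds .
$$
The first integral on the right is the Dirichlet integral of $\Psi(f)$, where
$\Psi'=(1-\Phi'^2)^{1/2}$. As $\Psi$ is nondecreasing,
$\Psi(f)^*=\Psi(f^*)$, and the P\'olya--Szeg\H o inequality yields
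$$
Q(f)\ge2\int_0^\pi\left(\dot r^2-\dot G^2+G^2\right)dt .
$$
Subtract $\int f^2=2\int_0^\pi r^2$. The interval $(\pi/2,\pi)$ then
contributes nothing. On $(0,\pi/2)$ insert $r=G+\chi$ and use (\ref{eq:2.6}).
The result is
\begin{equation}
Q(f)-\int_{\tz}f^2\,ds\ge2\int_0^{\pi/2}\left(\dot\chi^2-\chi^2\right)dt .
\label{eq:2.7}
\end{equation}

Now define
$$
\psi(s)=\chi(|s|)+c\cos s,\qquad s\in I,
$$
and $\psi=0$ outside $I$. Since $0\le\chi\le r$, we can choose $c\ge0$ so that
$\int\psi^2=\int f^2$. The cosine lies in the kernel of the form
$\int_I(\dot\psi^2-\psi^2)$ on $H^1_0(I)$. The value of this form at $\psi$ is
therefore the right side of (\ref{eq:2.7}), whatever $c$ is. This proves
(\ref{eq:2.2}).

It remains to compare $\psi$ with $r$. On $[0,\pi/2)$,
$$
\psi(t)-r(t)=\left(c-\frac{G(t)}{\cos t}\right)\cos t,
$$
while $\psi-r\le0$ on $[\pi/2,\pi]$. By (\ref{eq:2.5}), $\psi-r$ changes sign
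at most once, from positive to negative. So the function
$F(t)=\int_0^t(\psi^2-r^2)$ is first nondecreasing and then nonincreasing. It
vanishes at $0$ and $\pi$, and hence $F\ge0$. Integration by parts gives
\begin{equation}
\int_0^\pi W^*\left(\psi^2-r^2\right)dt=\int_{(0,\pi)}F\,d(-W^*)\ge0 .
\label{eq:2.8}
\end{equation}
There are no boundary terms, because $F$ is Lipschitz and
$t(\pi-t)W^*(t)\to0$ at both ends, $W^*$ being monotone and integrable.
Together with $\int Wf^2\le2\int_0^\pi W^*r^2$, this is (\ref{eq:2.3}).

Finally, suppose $f$ has no zero. Then $\psi<r$ on $[\pi/2,\pi]$, so $\psi>r$
somewhere. By (\ref{eq:2.5}) this forces $c>a$, i.e., $\psi>r$ near $t=0$.
Consequently $F>0$ on $(0,\pi)$, and (\ref{eq:2.8}) is strict unless $W$ is
constant. Theorem \ref{thm:1} is proved.

\section{Minimizing the first eigenvalue on a closed curve and the connection
with the sum of two eigenvalues on a circle}

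We return to the operator $H(C)$.

\begin{theorem}\label{thm:2}
Inequality (\ref{eq:1.5}) holds for every $C$ and every real $W\in L^1(\tz)$.
There is equality if and only if $W$ is constant and $C$ is a Benguria--Loss
oval. For every $W$,
$$
\inf_C\ \inf\operatorname{spec}\left(H(C)-W^*\right)=\mu(W).
$$
\end{theorem}

By (\ref{eq:1.4}), $U=\kappa^2$ satisfies (\ref{eq:2.1}). Let $f>0$ be the
normalized ground state of $H(C)-W$, and let $\psi$ be given by Theorem
\ref{thm:1}. Then
$$
\mu(W)\le\int_I\left(\dot\psi^2-W^*\psi^2\right)ds
\le\int_{\tz}\left(\dot f^2+\kappa^2f^2-Wf^2\right)ds,
$$
which is (\ref{eq:1.5}). The second inequality is strict unless $W$ is
constant. For constant $W$ we have $\mu(W)=1-W$, and the equality cases are
those of (\ref{eq:1.4}).

For the last assertion, let $C_\varepsilon$ be the stadium made of two
segments of length $\pi(1-\varepsilon)$ and two half circles of radius
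$\varepsilon$. Put $s=0$ at the middle of one segment. Any
$\psi\in C_0^\infty(I)$ is supported where $\kappa=0$ once $\varepsilon$ is
small. Using such functions as trial functions completes the proof of Theorem
\ref{thm:2}.

\bigskip

We now deduce the Sobolev inequalities. As in \cite{BeLo04}, we parametrize
the exponent $0<q<\infty$ by
$$
q=\frac2{2\gamma-1},\qquad\gamma>\frac12,
$$
and we set
\begin{equation}
c_\gamma=
\begin{cases}
\displaystyle\frac\pi2\left[\frac{\gamma^\gamma\,\Gamma(\gamma+1/2)}
{\Gamma(\gamma+1)\,(\gamma-1/2)^{\gamma-1/2}}\right]^2, & 1/2<\gamma\le1,\\[3mm]
4^{-\gamma}\pi^2, & \gamma\ge1 .
\end{cases}
\label{eq:3.1}
\end{equation}
For $\gamma\le1$, the number $4c_\gamma$ is the best constant in
$\int_0^1\dot w^2\ge4c_\gamma\|w\|_q^2$ on $H^1_0(0,1)$; see
\cite[Appendix]{BeLo04}. We claim that {\it for every $C$, every
$f\in H^1(\tz)$ and every $0<q<\infty$,
\begin{equation}
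\int_{\tz}\left(\dot f^2+\kappa^2f^2\right)ds\ge
\frac{4c_\gamma}{\pi^{2\gamma}}\left(\int_{\tz}|f|^q\,ds\right)^{2/q},
\label{eq:3.2}
\end{equation}
and the constant is sharp.}

For $q\le2$ the constant equals $(2\pi)^{1-2/q}$. In this range
(\ref{eq:3.2}) follows at once from (\ref{eq:1.4}) and H\"older's inequality,
with equality for the circle and $f=1$. For $q>2$ take $W=|f|^{q-2}$ in
(\ref{eq:2.3}). By H\"older's inequality,
$\|f\|_q^q\le\|f\|_q^{q-2}\|\psi\|_q^2$, i.e., $\|f\|_q\le\|\psi\|_q$. Now
(\ref{eq:3.2}) follows from (\ref{eq:2.2}) and the Sobolev inequality on $I$,
whose best constant is $4c_\gamma\pi^{-2\gamma}$ by scaling. The curves
$C_\varepsilon$ show that it cannot be improved. Letting $q\to\infty$ we also
obtain the sharp bound
$$
\max f^2\le\frac\pi4\int_{\tz}\left(\dot f^2+\kappa^2f^2\right)ds .
$$

\bigskip

Inequality (\ref{eq:3.2}) solves Keller's problem for the sum of two
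eigenvalues on a circle. Let $V\in L^{\gamma+1/2}(0,\ell)$ be real, and let
$e_1\le e_2$ be the two lowest eigenvalues, of whatever sign, of
$-d^2/dx^2-V$ with the boundary conditions
$$
u(\ell)=e^{i\alpha}u(0),\qquad u'(\ell)=e^{i\alpha}u'(0).
$$
{\it For all $\ell>0$, $\alpha\in\rz$ and $\gamma>1/2$,
\begin{equation}
(e_1+e_2)_-^\gamma\le K_\gamma\int_0^\ell V_+^{\gamma+1/2}\,dx,
\qquad
K_\gamma=
\begin{cases}
L^1_{\gamma,1}, & \gamma\le1,\\[1mm]
\displaystyle\frac{(4\gamma)^\gamma}{\pi(2\gamma+1)^{\gamma+1/2}}, & \gamma\ge1 .
\end{cases}
\label{eq:3.3}
\end{equation}
For $\gamma\le1$ the constant is sharp for every $\ell$ and $\alpha$. For
$\gamma\ge1$ it is attained when $\alpha=\pi$.}

To see this we use the change of variables of \cite{BeLo04}, in the complex
form given in \cite{Su26a}. Let $u=(u_1,u_2)$ be an orthonormal pair in
$H^1(0,\ell)$ with $u(\ell)=e^{i\alpha}u(0)$, and let $\rho=|u|^2$. We first
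show that
\begin{equation}
\int_0^\ell|u'|^2\,dx\ge c_\gamma Z,\qquad
Z\equiv\left(\int_0^\ell\rho^{q+1}\,dx\right)^{2/q}.
\label{eq:3.4}
\end{equation}
By approximation we may assume that $e^{-i\alpha x/\ell}u$ is smooth and
periodic. We may also assume that it never vanishes, after subtracting from it
a small vector outside its range. Orthonormality is then restored by a
constant matrix close to the identity. The vector
$$
b=\left(2\operatorname{Re}\bar u_1u_2,\ 2\operatorname{Im}\bar u_1u_2,\
|u_1|^2-|u_2|^2\right)
$$
is periodic and satisfies
$$
|b|=\rho,\qquad\int_0^\ell b\,dx=0,\qquad
|b'|^2=4\rho|u'|^2-4\left(\operatorname{Im}\langle u,u'\rangle\right)^2 .
$$
In the variable $s=\pi\int_0^x\rho$, the field $b/\rho$ is therefore the unit
tangent of a closed curve of length $2\pi$ in $\rz^3$. By (\ref{eq:3.2}),
$$
\frac4\pi\int_0^\ell|u'|^2\,dx\ge\int_{\tz}|\dot b|^2\,ds
=\int_{\tz}\left(\dot\rho^2+\kappa^2\rho^2\right)ds
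\ge\frac{4c_\gamma}{\pi^{2\gamma}}\,\pi^{2/q}Z .
$$
Since $1+2/q=2\gamma$, this is (\ref{eq:3.4}).

Apply (\ref{eq:3.4}) to the first two eigenfunctions. The exponents $q+1$ and
$\gamma+1/2$ are conjugate, so
$$
-(e_1+e_2)=\int_0^\ell\left(V\rho-|u'|^2\right)dx
\le\|V_+\|_{\gamma+1/2}\,Z^{1/(2\gamma+1)}-c_\gamma Z .
$$
Maximizing over $Z$ gives (\ref{eq:3.3}) with
$K_\gamma=(2\gamma)^\gamma(2\gamma+1)^{-\gamma-1/2}c_\gamma^{-1/2}$, which is
the stated value.

For $\gamma\ge1$ and $\alpha=\pi$ there is equality for the constant potential
$V=(2\gamma+1)\pi^2/\ell^2$. For $\gamma\le1$, take a potential and a trial
function of compact support that nearly realize (\ref{eq:1.2}) on the line,
and shrink them by a factor $\varepsilon$. The energy of this trial function
is of order $-\varepsilon^{-2}$. A second trial function, supported elsewhere
on the circle, contributes only $O(1)$. Hence $K_\gamma$ cannot be lowered.

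\bigskip

\noindent
{\it Remarks:}

\bigskip

\noindent
i) The exponent $\gamma=1$ singled out in \cite{BeLo04} is the transition
point of (\ref{eq:3.2}) and (\ref{eq:3.3}). Above it, the circle and a
constant potential are optimal. Below it, the sharp constants are those of a
segment traversed twice and of a single bound state. At $\gamma=1$ the
Benguria--Loss ovals join the two configurations.

\bigskip

\noindent
ii) Theorem \ref{thm:2} remains true and sharp for $H_g(C)$ with $g>1$, apart
from the description of the equality cases, because $H_g(C)\ge H(C)$ and the
trial functions on $C_\varepsilon$ do not see $g$. For $g<1$ the bound fails
already for the circle and $W=0$.

\bigskip

\noindent
iii) Two natural extensions are not proved here. We expect that for
$\gamma\le1$ the left side of (\ref{eq:3.3}) can be replaced by
$(e_1+\dots+e_N)_-^\gamma$ for every $N\ge2$. By Theorem \ref{thm:1} and the
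discussion above, the natural case to attack is $\gamma=1$, which would be a
periodic version of \cite{ReSc26}. We also do not know whether, for $\gamma<1$
and $e_2\le0$, the left side can be replaced by $|e_1|^\gamma+|e_2|^\gamma$,
as it can on the line \cite{Op26}.

\section{Minimizing the higher eigenvalues}

Consider $H_g(C)$ for a fixed $g>0$. Exner, Harrell and Loss \cite{ExHaLo99}
showed that the circle minimizes $\lambda_1(g,C)$ for $g\le1/4$. We find that
it minimizes $\lambda_{2k+1}(g,C)$ for $g\le k+1/4$, and that for $k\ge1$ this
threshold is exact.

\begin{theorem}\label{thm:3}
Formula (\ref{eq:1.6}) holds for every $g>0$. If $k\ge1$ and $g<k+1/4$, the
circle is the only minimizer of $\lambda_{2k+1}(g,C)$.
\end{theorem}

We begin with the upper bounds. The circle has $\lambda_{2k+1}=k^2+g$ for all
$k\ge0$. For $n\ge2$, round off the corners of a regular $n$--gon (for $n=2$,
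take $C_\varepsilon$). This gives convex plane curves containing $n$ disjoint
segments whose lengths tend to $2\pi/n$. With one sine function on each
segment, the min--max principle gives $\inf_C\lambda_n\le n^2/4$. In
particular $\inf_C\lambda_1\le\inf_C\lambda_2\le1$.

As for the lower bounds, $H_g(C)\ge\min\{g,1\}H(C)$ and (\ref{eq:1.4}) settle
$n=1$, and $H_g(C)\ge-d^2/ds^2$ settles even $n$.

Fix now $k\ge1$. For an arbitrary real $\kappa\in L^2(\tz)$, let
$\Lambda(\kappa)$ be the $(2k+1)$st eigenvalue of $-d^2/ds^2+g\kappa^2$, and
put
$$
m=\inf\left\{\Lambda(\kappa):\ \int_{\tz}\kappa\,ds\ge2\pi\right\}.
$$
By Fenchel's theorem the curvature of every $C$ is admissible. It suffices to
prove the following claim: {\it if $m<(k+1/2)^2$, then the infimum is
attained, and the only minimizer is $\kappa\equiv1$.} Indeed, the claim gives
$m\ge\min\{k^2+g,(k+1/2)^2\}$. It also gives the uniqueness, because a closed
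curve with $\kappa\equiv1$ has a unit tangent for which Wirtinger's inequality
is an equality, and so it is a circle.

Let $\kappa_\nu$ be a minimizing sequence, and let
$f_{\nu,1},\dots,f_{\nu,2k+1}$ be the corresponding first orthonormal
eigenfunctions. They are bounded in $H^1$. Along a subsequence they converge,
uniformly and weakly in $H^1$, to an orthonormal system. Call its span $S$.
Every $f\in S$ satisfies $\int\dot f^2\le m\int f^2$. Moreover,
$$
g\,\|\kappa_\nu\|_2^2\ \min_s\sum_jf_{\nu,j}(s)^2\le(2k+1)\Lambda(\kappa_\nu).
$$
If $\|\kappa_\nu\|_2$ were unbounded, the functions in $S$ would have a common
zero. This is impossible, since $\dim S=2k+1$ and the $(2k+1)$st Dirichlet
eigenvalue of an interval of length $2\pi$ is $(k+1/2)^2>m$. So we may assume
that $\kappa_\nu$ converges weakly in $L^2$ to an admissible $\kappa$. Then
$\kappa_\nu f_{\nu,j}$ converges weakly in $L^2$ as well. By lower
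semicontinuity $\int(\dot f^2+g\kappa^2f^2)\le m\int f^2$ on $S$, and $\kappa$
is a minimizer.

Now let $\kappa$ be any minimizer, and let $E$ be the real eigenspace
belonging to $m$. The $(2k+2)$nd eigenvalue is at least $(k+1)^2>m$. Let
$\mathcal K$ be the convex hull of the functions $\kappa f^2$ with $f\in E$
and $\|f\|_2=1$. It is a compact subset of a finite dimensional subspace of
$L^2$.

Suppose $\mathcal K$ contained no constant function. Separating it from the
line of constants, we would find $h\in L^2$ with $\int h=0$ and
$\int h\kappa f^2<0$ for all normalized $f\in E$. By first order perturbation
theory \cite{Ka76}, all the eigenvalues issuing from $m$ would then decrease
when $\kappa$ is replaced by $\kappa+\varepsilon h$, with $\varepsilon>0$
small. This contradicts minimality. Hence there are a constant $J$ and a
nonzero vector $Y$, with components in $E$, such that
\begin{equation}
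\kappa\,\sigma=J,\qquad\sigma\equiv|Y|^2 .
\label{eq:4.1}
\end{equation}

Eigenfunctions are $C^1$ and have isolated zeros, so $\sigma>0$ almost
everywhere. As $\int\kappa>0$, we get $J>0$. Since $\sigma$ is Lipschitz and
$J/\sigma\in L^2$, it follows that $\sigma$ has no zero. Thus $\kappa$ is
continuous and strictly positive, which implies $m>k^2$.

By (\ref{eq:4.1}) the eigenvalue equation reads
$\ddot Y=(gJ^2\sigma^{-2}-m)Y$. It has the first integral
$$
\mathcal E=|\dot Y|^2+\frac{gJ^2}\sigma+m\sigma .
$$
Therefore $\sigma$ obeys the linear equation
\begin{equation}
\ddot\sigma=2|\dot Y|^2+2Y\cdot\ddot Y=2\mathcal E-4m\sigma .
\label{eq:4.2}
\end{equation}
Its frequency $2\sqrt m$ lies strictly between $2k$ and $2k+1$, so the only
$2\pi$--periodic solution of (\ref{eq:4.2}) is constant. Hence $\kappa$ is
constant and $m=k^2+g\kappa^2$. Minimality forces $\kappa\equiv1$. This proves
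the claim and Theorem \ref{thm:3}.

\section{Appendix}

For $g<0$ the eigenvalues of $H_g(C)$ are unbounded below, and the question is
how large they can be. The circle maximizes $\lambda_1(g,C)$ \cite{DuEx95}.
Harrell and Loss \cite{HaLo98} proved that it maximizes $\lambda_2(-1,C)$, and
the couplings $g<0$, $g\ne-1$ are listed as open in
\cite[Section 3, Remark iii)]{BeLo04}. We show that {\it for every $g<0$ and
every $C$,
\begin{equation}
\lambda_2(g,C)\le1+g,
\label{eq:a1}
\end{equation}
with equality only for the circle.}

Write $\beta=-g$, and suppose first that $\beta\ge1$. Following Reilly
\cite{Re77}, we use as trial functions the coordinates of the position vector
$X(s)$. Choose the origin so that they are orthogonal to the (positive) ground
state. With
$$
A=\int_{\tz}\kappa^2|X|^2\,ds,\qquad B=\int_{\tz}|X|^2\,ds,
$$
we have $\lambda_2B\le2\pi-\beta A$, that is,
\begin{equation}
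(\lambda_2-1+\beta)\,B\le-(A-2\pi)-(\beta-1)(A-B).
\label{eq:a2}
\end{equation}

Put $p=X\cdot\dot X$ and $M=X\wedge\dot X$. Then $\dot p=1+X\cdot\ddot X$ and
$\dot M=X\wedge\ddot X$, and Lagrange's identity gives
$$
A=2\pi+\int_{\tz}\left(\dot p^2+|\dot M|^2\right)ds,\qquad
B=\int_{\tz}\left(p^2+|M|^2\right)ds .
$$
In particular $A\ge2\pi$. Denote mean values by a bar. We have $\bar p=0$.
Also $\bar M$ is the mean of $(X-\bar X)\wedge\dot X$, so by the inequalities
of Schwarz and Wirtinger
$$
|\bar M|^2\le\frac1{2\pi}\int_{\tz}|X-\bar X|^2\,ds\le1 .
$$
Wirtinger's inequality for $p$ and $M$ now yields
$A\ge2\pi+B-2\pi|\bar M|^2\ge B$. Thus (\ref{eq:a2}) implies (\ref{eq:a1}).

Equality requires $A=2\pi$. Then $p=0$ and $M$ is constant, so $C$ is a plane
circle traversed $j$ times. In that case $\lambda_2=1-\beta j^2$, and hence
$j=1$.

If $0<\beta<1$, consider the curve $\tilde C$ in $\rz^{d+2}$ given by
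$$
\tilde X(s)=\left(\sqrt\beta\,X(s),\ \sqrt{1-\beta}\,\cos s,\
\sqrt{1-\beta}\,\sin s\right).
$$
It is closed, has unit speed, and its curvature satisfies
$\tilde\kappa^2=\beta\kappa^2+1-\beta$. By the case already treated,
$$
\lambda_2(-\beta,C)-(1-\beta)=\lambda_2(-1,\tilde C)\le0 .
$$
Equality forces $\tilde\kappa\equiv1$. Then $\kappa\equiv1$, and $C$ is a
circle.

\end{document}
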